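# On the order and the prime graph of finite simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group $G$, let $\pi(G)$ be the set of prime divisors of its order and $\omega(G)$ the set of its element orders, or its *spectrum*. The *prime graph* $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent when $rs\in\omega(G)$. All groups below are finite, and simple groups are named as in the Atlas.

Shi's conjecture, proved by Vasil'ev, Grechkoseeva and Mazurov [19], says that a simple group is determined by its order and spectrum. Grechkoseeva [7] showed that, outside a few series of small rank, every proper cover of a nonabelian simple group has a new element order. This was one of the steps towards recognition by the spectrum alone, which was recently completed in [8].

The prime graph retains very little of the spectrum, and on its own it often fails to determine a group [2]. The question whether it determines a simple group together with the order has been studied series by series. Much of this work concerns disconnected graphs and their order components, as in [3, 10]. Other papers use only the order and the vertex degrees [14, 15]; see also the recent preprint [22]. One obstruction is well known: $S_{2n}(q)$ and $O_{2n+1}(q)$ have the same order and the same prime graph [20]. If $S$ is one of these two groups, let $S^*$ be the other, and put $S^*=S$ otherwise.

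We show that for groups of Lie type this is the only obstruction, up to finitely many exceptions. Only an inclusion of graphs is needed.

**Theorem 1.** *The following holds for all but finitely many simple groups $S$ of Lie type. If $|G|=|S|$ and $GK(G)$ is a subgraph of $GK(S)$, then $G\simeq S$ or $G\simeq S^*$.*

Thus every other group of order $|S|$ has a new element order that is a product of two primes. Our estimates do not list the exceptions, but some exist: the group $(2^4\times3^4):(5:4)$ has the order and the prime graph of $U_4(2)$. The theorem does not extend to alternating groups. If $n=3^k$ with $k\equiv2\pmod 6$ and $k>2$, then $n-2$ and $n-4$ are composite, and so $A_n$ and $A_{n-1}\times C_n$ have the same order and prime graph.

Vasil'ev [18] asked how far Shi's conjecture extends to *almost quasisimple* groups. These are the groups $L$ having a normal quasisimple subgroup $H$ with $C_L(H)=Z(H)$, and $L$ is said to be *related* to $H/Z(H)$. Isomorphism cannot be expected here, since $SL_n(q)$ and $PGL_n(q)$ often have the same order and spectrum [18]. The simple factor, however, can be recovered.

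**Theorem 2.** *The following holds for all but finitely many simple groups $S$ of Lie type other than $L_n(q)$ and $U_n(q)$ with $n\leqslant4$ and $S_4(q)$. If $L$ is an almost quasisimple group related to $S$, $|G|=|L|$, and $GK(G)$ is a subgraph of $GK(L)$, then $G$ has a normal quasisimple subgroup whose simple quotient is $S$ or $S^*$.*

The proof first finds a composition factor that absorbs almost all of $|G|$, and then identifies it. Let $p$ be the characteristic of $S$ and $d$ the order of the center of its universal version. In the situation of Theorem 1 we put $L=S$. The groups $L_2(q)$ are treated separately.

**Proposition 1.** *Under the hypotheses of either theorem, with $S$ sufficiently large and $S\ne L_2(q)$, the group $G$ has a simple chief factor $T$ of Lie type in characteristic $p$ such that $|L|_s$ divides $|\operatorname{Aut}T|$ for all primes $s\nmid6pd$.*

**Proposition 2.** *This factor $T$ is isomorphic to $S$ or $S^*$.*

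Over a fixed field, the vertex degrees can replace the graph. We write $\deg_G r$ for the degree of $r$ in $GK(G)$.

**Theorem 3.** *Fix $q$, and let $S$ be a simple classical group of sufficiently large dimension over the field of order $q$. If $|G|=|S|$ and $\deg_Gr\leqslant\deg_Sr$ for all $r\in\pi(S)$, then $G\simeq S$ or $G\simeq S^*$.*

In the terminology of [15], these groups are OD-characterizable up to the pair $S,S^*$. In particular, this holds for $L_n(2)$ with $n$ large, the series studied in [14]. All proofs use the classification of finite simple groups.

## 2. Preliminaries

Throughout, $S$ is a simple group of Lie type over a field of order $q=p^f$. The ambient algebraic group has rank $l$ and $N$ positive roots. Put $\bar q=\sqrt q$ for the Suzuki and Ree groups and $\bar q=q$ otherwise, so that $|S|_p=\bar q^{\,N}$.

We always assume that $|S|$ is sufficiently large. The letter $c$ denotes positive absolute constants, and $x\gg y$ means $x\geqslant cy$. To reach a contradiction, it suffices to consider two cases: $l$ is bounded and $q\to\infty$, or $l\to\infty$. Put $\lambda=\log\log\log|S|$. For a set of primes $A$, the $A$-part of an integer $n$ is $n_A$.

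The following estimates hold for every simple group of Lie type:
$$|S|\leqslant|S|_p^3,\qquad |S|_{p'}\gg\bar q^{\,N+l}/d,\qquad |\operatorname{Out}S|\ll\log|S|\ll l^2\log q,$$
$$|S|_s\leqslant(c\bar q)^l\quad\text{and}\quad|S|_s\ll|S|_p\qquad\text{for primes }s\neq p.\tag{1}$$
The first line follows from the order formulas. For (1), recall that a Sylow $s$-subgroup normalizes a maximal torus [6, Section 4.10], apart from bounded factors in the Suzuki and Ree groups, and that the $s$-part of the order of the Weyl group is at most $c^l$.

If $L$ is almost quasisimple and related to $S$, then $|Z(H)|$ divides $d$. Hence $\iota=|L|/|S|$ satisfies $\iota\ll(\log|S|)^2$, and the prime divisors of $\iota$ divide $6df$.

Write the $p'$-part of the order of the universal version of $S$ as
$$\prod_m(p^m-1)^{c_m(S)}=\prod_j\Phi_j(p)^{a_j(S)},\qquad a_j=\sum_{j\mid m}c_m .$$
The exponents $c_m$ are read from Table 1. An entry $i$ contributes $1$ to $c_{fi}$, and an entry $i^-$ contributes $-1$.

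**Table 1.**

| $S$ | entries |
|---|---|
| $L_n$ | $2,3,\dots,n$ |
| $U_n$ | even $i\leqslant n$; $2i$ and $i^-$ for odd $3\leqslant i\leqslant n$ |
| $S_{2n}$, $O_{2n+1}$ | $2,4,\dots,2n$ |
| $O^+_{2n}$ | $2,4,\dots,2n-2$ and $n$ |
| $O^-_{2n}$ | $2,4,\dots,2n$ and $n^-$ |
| $G_2$; ${}^3D_4$; $F_4$ | $2,6$; $\ 2,4^-,6,12$; $\ 2,6,8,12$ |
| $E_6$; ${}^2E_6$ | $2,5,6,8,9,12$; $\ 2,5^-,6,8,9^-,10,12,18$ |
| $E_7$; $E_8$ | $2,6,8,10,12,14,18$; $\ 2,8,12,14,18,20,24,30$ |
| ${}^2B_2$; ${}^2G_2$; ${}^2F_4$ | $1,2^-,4$; $\ 1,3^-,6$; $\ 1,3^-,4,12$ |

Let $e=e(S)$ be the largest $m$ with $c_m(S)\neq0$. Then $fl\leqslant e\ll fl$.

For $j\geqslant3$, let $R_j$ be the set of primes modulo which $p$ has order $j$, and let $k_j$ be the $R_j$-part of $p^j-1$. These primes are congruent to $1$ modulo $j$, so they are at least $5$. It is well known that $k_j\geqslant\Phi_j(p)/j\geqslant p^{\varphi(j)}/(4j)$. Since $\varphi(j)\gg j/\log\log j$, we obtain
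$$\log k_j\gg l\log q/\lambda\qquad\text{for }j\geqslant\max(3,e/8).\tag{2}$$
In particular, such $k_j$ exceeds every fixed power of $\log|S|$.

The next two lemmas identify a group from the cyclotomic factorization of its order. This idea goes back to Artin [1]; see also [11].

**Lemma 2.1.** *Let $T$ be simple of Lie type in characteristic $p$, with $|T|$ dividing $|L|$. Then $e(T)\leqslant e$. If $j\geqslant\max(3,e/4)$ and $|L|_{R_j}$ divides $|\operatorname{Aut}T|$, then $a_j(T)=a_j(S)$.*

*Proof.* If $e(T)>e$, then $k_{e(T)}$ divides $|T|$ and is coprime to $|S|$. So it divides $\iota$, contrary to (2).

A prime $s\geqslant5$ can divide $d$ only if $S$ is linear or unitary of dimension at least $5$. In that case the order of $p$ modulo $s$ is at most $e/5$. The same applies to $T$, so the primes in $R_j$ divide neither center. Also $js>e$ for $s\in R_j$. Hence the $R_j$-parts of $|S|$ and $|T|$ are $k_j^{a_j(S)}$ and $k_j^{a_j(T)}$. If the exponents differ, then $k_j$ divides $\iota$ or $|\operatorname{Out}T|$, again contrary to (2). ∎

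**Lemma 2.2.** *Let $S\neq L_2(q)$, and let $T$ be simple of Lie type in characteristic $p$ with $a_j(T)=a_j(S)$ for all $j\geqslant\max(3,e/4)$. Then one of the following holds:*

*(a) $T\simeq S$ or $T\simeq S^*$;*

*(b) for some $n\geqslant3$ and $u$, one of $S,T$ is $L_n(u^2)$ and the other is $S_{2n}(u)$ or $O_{2n+1}(u)$;*

*(c) $(S,T)$ is $(S_4(p),L_2(p^2))$ or $(G_2(p),L_2(p^3))$.*

*If $S$ is classical of sufficiently large rank, it suffices to assume the equalities for $j\geqslant e/2$.*

*Proof.* By downward induction, $c_m(T)=c_m(S)$ in the same range. Consider the signed multiset of ratios $m/e$ lying in $[\frac12,1]$. Put $P_n=\{k/n: n/2\leqslant k\leqslant n\}$. For odd $n\geqslant5$, let $Q_n$ consist of the numbers $1-2k/n>\frac12$ with $k\geqslant0$, together with $(\frac12)^-$. The groups having a ratio strictly between $\frac12$ and $1$ give the following multisets.

- The groups $L_n$, $S_{2n}$ and $O_{2n+1}$ with $n\geqslant3$ give $P_n$.
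- The group $O^+_{2n+2}$ gives $P_n$ together with $\frac{n+1}{2n}$.
- The group $O_{2n}^-$ gives $P_n$ together with $(\frac12)^-$. This includes $U_4$ for $n=3$.
- For odd $n\geqslant5$, the group $U_n$ gives $Q_n$, and $U_{n+1}$ gives $Q_n$ together with $\frac{n+1}{2n}$.
- The groups $F_4$, $E_6$ and $E_8$ give $P_3\cup\{\frac12\}$, $P_4\cup\{\frac23\}$ and $P_5\cup\{\frac23\}$.
- The group ${}^2E_6$ gives $P_3\cup\{\frac59,(\frac12)^-\}$, and $E_7$ gives $\{1,\frac79,\frac23,\frac59\}$.

The second largest ratio determines $n$, and one sees that the only coincidences are those in the first item. Since $e$ determines the field once the type is known, these give (a) or (b).

For the remaining types we list the ratios in $[\frac14,1)$:
$$L_2:\varnothing;\quad S_4:\tfrac12;\quad U_3:(\tfrac12)^-,\tfrac13;\quad G_2:\tfrac13;\quad{}^3D_4:\tfrac12,(\tfrac13)^-;$$
$${}^2B_2:(\tfrac12)^-,\tfrac14;\quad{}^2G_2:(\tfrac12)^-;\quad{}^2F_4:\tfrac13,(\tfrac14)^- .$$
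These lists are all different.

Finally, the restriction $m\geqslant3$ matters only if $e\leqslant8$. Then $p$ is large, and Table 1 shows that ignoring $c_1$ and $c_2$ creates only the additional coincidences in (c). ∎

A family of nonempty subsets of $\pi(G)$ is *separated* if its members are pairwise disjoint and primes from different members are nonadjacent in $GK(G)$. The next two lemmas are versions of arguments of Gruenberg and Kegel [21] and of Vasil'ev [17].

**Lemma 2.3.** *Let $Y\trianglelefteq G$ and $s\in\pi(Y)$. Let $A$ be a set of primes different from $s$ and nonadjacent to $s$. Then $|G/Y|_A$ divides $|Y|_s-1$.*

*Proof.* Let $P$ be a Sylow $s$-subgroup of $Y$. By the Frattini argument, $|G/Y|$ divides $|N_G(P)|$. For $r\in A$, a Sylow $r$-subgroup of $N_G(P)$ acts semiregularly on $P\setminus\{1\}$. ∎

**Lemma 2.4.** *If $G$ has a separated family with at least three members, then $G$ has a nonabelian simple chief factor $X/Y$ such that $\pi(X/Y)$ meets at least two members and $\pi(Y)$ meets at most one.*

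*Proof.* In a chief series, let $X$ be the first term such that $\pi(X)$ meets two members, and let $Y$ be the preceding term. If $\pi(X/Y)$ meets two members, then $X/Y$ has two nonadjacent prime divisors, so it is nonabelian simple.

Otherwise there are primes $r\in\pi(Y)$, $s\in\pi(X/Y)$ and $t\notin\pi(X)$ in three different members. Let $P$ be a Sylow $r$-subgroup of $Y$, let $M=N_G(P)$, and let $Q$ be a Sylow $s$-subgroup of $M\cap X$. Two applications of the Frattini argument give an element $x\in N_M(Q)$ of order $t$. The group $PQ\langle x\rangle$ is solvable, has three prime divisors, and has only elements of prime power order. This is impossible by Higman's theorem [9, Theorem 1]. ∎

**Lemma 2.5.** *Let $T=X/Y$ be a simple chief factor of $G$ of Lie type in characteristic $\ell$. Let $s\neq\ell$ be a prime different from, and nonadjacent to, some $r\in\pi(T)$. Then either $|G|_s$ divides $|\operatorname{Aut}T|$, or $\log|T|\ll(\log\log|G|)^2$.*

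*Proof.* Put $C=C_G(X/Y)$. Then $G/C\leqslant\operatorname{Aut}T$, and $s\nmid|C/Y|$ because $C/Y$ centralizes an element of order $r$. So we may assume that a Sylow $s$-subgroup $P$ of $Y$ is nontrivial.

Put $M=N_X(P)$, so that $M/(M\cap Y)\simeq T$. The kernel of the action of $M$ on $P/\Phi(P)$ has order coprime to $r$, and hence lies in $M\cap Y$. Thus $T$ is a quotient of a subgroup of $GL_m(s)$ with $m\leqslant\log_2|G|$.

By the theorem of Feit and Tits [4], either $T$ has a nontrivial projective representation of degree at most $m$ in characteristic $s$, or $T\leqslant Sp_{2k}(2)$ with $2^k\leqslant m$. In both cases $\log|T|\ll(\log m)^2$. In the first case this follows from the Landazuri–Seitz bounds [13], and in the second it is clear. ∎

## 3. Separated families in groups of Lie type

We say that a prime is *remote* from a set $A$ if it does not lie in $A$ and is adjacent in $GK(L)$ to no prime of $A$. A separated family of $L$ is *ample* if it has $k$ members, where $k\geqslant3$ and $k\gg l$, and each member $A$ satisfies $\log|L|_A\gg l\log q/\lambda$.

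We use the adjacency criteria of Vasil'ev and Vdovin [16, 20]. For classical groups we need the following part of them, which concerns primes not dividing $p(q^2-1)$.

- In $L_n^\varepsilon(q)$, define the *size* of a prime to be the order of $\varepsilon q$ modulo it. Two primes are nonadjacent if their sizes have sum greater than $n$ and neither size divides the other.
- In $S_{2n}(q)$, $O_{2n+1}(q)$ and $O^\pm_{2n}(q)$, let $i$ be the order of $q$ modulo the prime. Its *size* is $\eta(i)$, which is $i$ for odd $i$ and $i/2$ for even $i$. Two primes are nonadjacent if their sizes have sum greater than $n$ and neither order is an odd multiple of the other.

Let $\nu(j)$ be the order of $q$ modulo an odd prime for which $\varepsilon q$ has order $j$. Thus $\nu(j)=j$ if $\varepsilon=+$. If $\varepsilon=-$, then $\nu(j)$ is $2j$, $j/2$ or $j$ according as $j$ is odd, $j\equiv2\pmod4$ or $4\mid j$.

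**Lemma 3.1.** *Let $L$ be as in Theorem 2, or let $L=S=L_4^\varepsilon(q)$. Then $L$ has an ample family such that every prime $s\in\pi(L)$ not dividing $6d$ is remote from some member. If $N\leqslant2l$, then $p$ is also remote from some member.*

*Proof.* Take the sets $R_{fi}$ for the indices $i$ in Table 2, and take $\{p\}$ where indicated. For the symplectic and orthogonal groups, $m$ denotes the odd number among $n-1$ and $n$.

**Table 2.**

| $S$ | indices $i$ | special indices |
|---|---|---|
| $L_4^\varepsilon$ | $\nu(3),\nu(4)$, and the set $\{p\}$ | $\nu(3),\nu(4)$ |
| $L_n^\varepsilon$, $n\geqslant5$ | $\nu(j)$ with $n/2<j\leqslant n$ | $\nu(n-1),\nu(n)$ |
| $S_{2n}$, $O_{2n+1}$ | $\eta(i)>n/2$, $a_{fi}>0$ and $\eta(i)\leqslant n$ | $m,2n$ |
| $O^-_{2n}$ | the same | $2n-2,2n$ |
| $O^+_{2n}$ | the same, and also $4$ if $n=4$ | $m,2n-2$ |
| $G_2$ | $2,3,6$, with $\{p\}$ in place of $2$ if $f=1$ | $3,6$ |
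| ${}^3D_4$ | $3,6,12$ | $6,12$ |
| $F_4$ | $6,8,12$ | $8,12$ |
| $E_6^\varepsilon$ | $8,\nu(9),12$ | $\nu(9),12$ |
| $E_7$ | $9,14,18$ | $9,18$ |
| $E_8$ | $20,24,30$ | $24,30$ |
| ${}^2B_2$ | $1,4$, and the set $\{p\}$ | $1,4$ |
| ${}^2G_2$ | $1,2,6$ | $2,6$ |
| ${}^2F_4$ | $4,6,12$ | $6,12$ |

By [16, 20], this family is separated in $S$. In every case $fi\geqslant\max(3,e/8)$, so (2) gives the required bound on the members. The primes in $R_{fi}$ exceed $f$ and do not divide $6d$, so they do not divide $\iota$. The same is true of $p$ whenever $\{p\}$ is a member. Hence the family is separated in $L$, and it is ample. The inequality $N\leqslant2l$ holds only for $L_4^\varepsilon$ and ${}^2B_2$, where $\{p\}$ is a member.

Now take elements of prime order from the two special members. Up to diagonal factors, the orders of their centralizers in $S$ are as follows:

- for $L_n^\varepsilon$: $\ (q^n-\varepsilon^n)/(q-\varepsilon)$ and $q^{n-1}-\varepsilon^{n-1}$;
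- for $S_{2n}$ and $O_{2n+1}$: $\ q^n+1$, and either $q^n-1$ ($n$ odd) or $(q^{n-1}-1)|SL_2(q)|$ ($n$ even);
- for $O_{2n}^-$: $\ q^n+1$ and $(q^{n-1}+1)(q-1)$;
- for $O^+_{2n}$: $\ (q^{n-1}+1)(q+1)$, and either $q^n-1$ ($n$ odd) or $(q^{n-1}-1)(q-1)$ ($n$ even);
- for $E_6^\varepsilon$: $\ \Phi_9(\varepsilon q)$ and $\Phi_{12}(q)\Phi_3(\varepsilon q)$;
- for $E_7$: $\ \Phi_9(q)(q-1)$ and $\Phi_{18}(q)(q+1)$.

In each case, every common prime divisor of the two orders divides $6d$. For the other exceptional groups, the two special members lie in different connected components of $GK(S)$ [12, 21]. So a prime $s\nmid6d$ is remote in $S$ from one of the special members.

Finally, an automorphism of order $s$ that does not lie in $S$ is a field automorphism [6, Proposition 4.9.1]. Its centralizer is a group of the same type over the field of order $q^{1/s}$. Since $s\geqslant5$ and $fi>e/5$ for both special indices, the order of this centralizer has no prime divisor in a special member. Therefore $s$ remains remote in $L$. ∎

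In the rest of this section and in Section 4, we assume that $|G|=|L|$ and that $GK(G)$ is a subgraph of $GK(L)$.

**Lemma 3.2.** *Suppose that $L$ has an ample family. Then $G$ has a simple chief factor $T=X/Y$ of Lie type, in some characteristic $\ell$, with the following properties:*

*(a) $\pi(T)$ meets every member and $\pi(Y)$ meets at most one;*

*(b) $|L|_s$ divides $|\operatorname{Aut}T|$ for every prime $s\neq\ell$ that is remote from some member.*

*Proof.* Let $k$ be the number of members, and let $\mu$ be the least product of the numbers $|L|_A$ over $k-2$ members $A$. Then
$$\log\mu\gg l^2\log q/\lambda\gg\log|S|/\lambda .$$
Take $T=X/Y$ from Lemma 2.4. Let $A$ be a member disjoint from $\pi(Y)$. Each prime in $A$ is nonadjacent to a prime of $\pi(T)$ from another member, so it does not divide $|C_G(X/Y)|$. Thus $|L|_A$ divides $|\operatorname{Aut}T|$. In particular $|\operatorname{Aut}T|\geqslant\mu$, and $T$ is not sporadic.

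Suppose that $T=A_m$. Any two primes not exceeding $m/2$ are adjacent in $GK(T)$. So there are $k-2$ members $A$ for which $|L|_A$ divides $m!$ and all primes in $A$ exceed $m/2$. Hence $\mu$ is at most the product of the primes up to $m$, which is at most $4^m$. On the other hand, $m!\leqslant2|L|$ gives $m\ll\log|S|/\log\log|S|$. This contradicts the bound on $\mu$.

Thus $T$ is of Lie type, and it is too large for the second alternative of Lemma 2.5. A member disjoint from $\pi(Y)$ meets $\pi(T)$, because $|L|_A>|\operatorname{Out}T|$. If a member contains some $s\in\pi(Y)$, then $|G|_s$ does not divide $|\operatorname{Aut}T|$, and Lemma 2.5 gives $s=\ell\in\pi(T)$. This proves (a), and (b) now follows from Lemma 2.5. ∎

**Lemma 3.3.** *If $L=S$ is $L_3^\varepsilon(q)$ or $S_4(q)$, then $G$ has a simple chief factor $T$ of Lie type, in some characteristic $\ell$, such that $|S|_s$ divides $|\operatorname{Aut}T|$ for all primes $s\neq\ell$.*

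*Proof.* Put $k=(q^2+\varepsilon q+1)/d$ or $k=(q^2+1)/d$, respectively. The set $R$ of prime divisors of $k$ is a connected component of $GK(S)$ that does not contain $2$, and $|S|_R=k$. Let $R'=\pi(S)\setminus R$. In a chief series of $G$, let $X/Y$ be the first factor whose order has a prime divisor in $R$.

Suppose that $\pi(X/Y)\subseteq R$. Applied to $X$, Lemma 2.3 gives $|G/Y|_{R'}<k$. The $p'$-part of $|S|_{R'}$ is $(q^2-1)(q-\varepsilon)$ or $(q^2-1)^2$, which exceeds $k$. So $|Y|$ has a prime divisor $s\neq p$.

By Lemma 2.3 again, $|Y|_s=1+bk$ with $b\geqslant1$. Also $|Y|_s$ divides $4(q-\delta)^2$ for some $\delta=\pm1$. Hence
$$4(q-\delta)^2=a(1+bk),$$
where $a$ and $b$ are bounded positive integers. This equation is not an identity in $q$, as one sees by comparing the coefficients of $q^2$ and $q$. So $q$ is bounded, a contradiction.

Thus $T=X/Y$ has prime divisors in both $R$ and $R'$, and it is nonabelian simple. As in Lemma 3.2, $k$ divides $|\operatorname{Aut}T|$. If $T=A_m$, then all primes in $R$ exceed $m-4$, so $k\leqslant m^2\ll(\log q)^2$, which is false. Hence $T$ is of Lie type and $\log|T|\gg\log q$. Every prime is nonadjacent to some other prime in $\pi(T)$, and Lemma 2.5 applies. ∎

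## 4. Proof of Theorems 1 and 2

We begin with the groups of rank one that the two propositions omit.

**Lemma 4.1.** *If $L=S=L_2(q)$, then $G\simeq S$.*

*Proof.* The set $\{p\}$ and the sets of prime divisors of $(q-1)/d$ and $(q+1)/d$ form an ample family covering $\pi(S)$. Take $T=X/Y$ from Lemma 3.2.

If $s\in\pi(Y)$, then Lemma 2.3 gives $(q^2-1)/4\leqslant|Y|_s-1\leqslant q$, which is false. So $Y=1$. Since $\pi(T)$ meets every member, $C_G(T)=1$, and $T\leqslant G\leqslant\operatorname{Aut}T$. Hence $|T|\gg q^3/\log q$, while $|T|_\ell\leqslant q+1$. All groups of Lie type other than $L_2(u)$ satisfy $|T|\leqslant|T|_\ell^{8/3}$, so $T=L_2(u)$.

The three components of $GK(T)$ lie in the three members, one in each. Consequently the numbers $u-1,u,u+1$ are rational multiples of $q-1,q,q+1$, taken in some order. The numerators and denominators of the multipliers are $O(\log q)$. Taking differences shows that the three multipliers coincide for large $q$, and then they equal $1$. Thus $u=q$. ∎

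*Proof of Proposition 1.* Lemmas 3.1–3.3 give a simple chief factor $T$ of Lie type in characteristic $\ell$ such that $|L|_s$ divides $|\operatorname{Aut}T|$ for all primes $s\nmid6d\ell$. It remains to show that $\ell=p$. Assume that $\ell\neq p$.

Suppose first that $|S|_p$ divides $|\operatorname{Aut}T|$. Applying (1) to both $T$ and $S$, we obtain
$$\bar q^{\,N}\leqslant|T|_p\,|\operatorname{Out}T|\ll|T|_\ell\log|S|\leqslant(c\bar q)^l(\log|S|)^c .$$
This is impossible, since $l\geqslant2$ and $N\geqslant l(l+1)/2$.

Otherwise, the same lemmas show that $p\in\{2,3\}$ and $N>2l$. Let $U$ be the set of primes different from $p$ that divide $6d$. Since $|T|\leqslant|T|_\ell^3$, we have
$$|S|_{p'}\leqslant|S|_U\,|S|_\ell\,|T|_\ell^2\,|\operatorname{Out}T| .$$
It follows from (1) that
$$\bar q^{\,N+l}\leqslant|S|_U\,(c\bar q)^{3l}(\log|S|)^c.\tag{3}$$
If $l\to\infty$, then $U$ has $O(\log l)$ elements, so $\log|S|_U\ll l\log l\cdot\log q$. This contradicts (3), because $N\geqslant l^2/2$.

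If $l$ is bounded, then so are the primes $s\in U$. Since $p\leqslant3$, we have $(q^i-1)_s\ll f$ for bounded $i$. Hence $|S|_U\leqslant(\log|S|)^c$, and (3) contradicts $N>2l$. ∎

*Proof of Proposition 2.* For $j\geqslant\max(3,e/4)$, the primes in $R_j$ do not divide $6pd$. By Proposition 1 and Lemma 2.1, we have $a_j(T)=a_j(S)$ for all such $j$. It remains to exclude cases (b) and (c) of Lemma 2.2.

In case (c), the ratio $|S|_{p'}/|T|_{p'}$ is a multiple of $p^2-1$, and $|\operatorname{Out}T|$ is $4$ or $6$. By Proposition 1, $p^2-1$ has no prime divisor greater than $3$. This forces $p\leqslant17$, contrary to $S$ being large.

In case (b), suppose first that $S=L_n(u^2)$. Then $|T|_p=u^n|S|_p>|L|_p$, which is absurd. So $S$ is $S_{2n}(q)$ or $O_{2n+1}(q)$, and $T=L_n(q^2)$. Take $r\in R_{2fn}$ and $s\in R_{fn}$. Both primes divide the order of the cyclic torus of $T$ of order $(q^{2n}-1)/\big((q^2-1)(n,q^2-1)\big)$, so they are adjacent in $GK(G)$. In $S$, however, the centralizer of an element of order $r$ has order dividing $q^n+1$. Neither prime divides $\iota$, so they are nonadjacent in $GK(L)$. This is a contradiction. ∎

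We can now finish the proof of both theorems. By the two propositions, $G$ has a chief factor $T=X/Y$ isomorphic to $S$ or $S^*$, and so $|T|=|S|$. If $L=S$, then $G=T$. Together with Lemma 4.1, this proves Theorem 1.

In general $|Y|\leqslant\iota$, so $|\operatorname{Aut}Y|\leqslant|Y|^{\log_2|Y|}<|T|$. Therefore $X=YC_X(Y)$ and $C_X(Y)/Z(Y)\simeq T$. The derived subgroup of $C_X(Y)$ is quasisimple and normal in $G$, and Theorem 2 follows. ∎

## 5. Vertex degrees in classical groups of large rank

In this section we prove Theorem 3. Here $q$ is fixed, $l\to\infty$, and constants may depend on $q$. Call a set of primes *thin* if it has $o(l)$ elements. The prime divisors of a number not exceeding $c^l$ form a thin set.

Choose one prime from each member of the family in Lemma 3.1, with $L=S$. This gives a set $B$ of $k\gg l$ primes, each nonadjacent in $GK(S)$ to the other $k-1$. By the hypothesis on degrees, each of them has at least $k-1$ non-neighbors in $GK(G)$.

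Fix $r\in R_e$. Then $r>e\geqslant l$. The centralizer in $S$ of an element of order $r$ is a torus of order at most $(q+1)^l$. Hence the neighbors of $r$ form a thin set in $GK(S)$, and therefore also in $GK(G)$.

In a chief series of $G$, let $X/Y$ be the first factor of order divisible by $r$. Let $\sigma$ be the set of non-neighbors of $r$ in $GK(G)$ that do not divide $|G/X|$. By Lemma 2.3 and (1), the set $\pi(G)\setminus\sigma$ is thin.

**Lemma 5.1.** *There is a thin set $\tau$ such that any two primes in $(\sigma\cap\pi(Y))\setminus\tau$ are adjacent in $GK(G)$.*

*Proof.* Consider the composition factors $F$ of $Y$ that are of Lie type over a field of order $\ell^m$ with $r\mid m$. Let $\tau$ be the union of their sets $\pi(F)$.

If $\ell=p$, then $e(F)\geqslant2r>e$, contrary to Lemma 2.1. So $\ell\neq p$ and $\ell^{\,r}\leqslant|S|_\ell\leqslant(cq)^l$. Since $r>l$, the prime $\ell$ is bounded. For each $\ell$, the product of the orders of these factors is at most $|S|_\ell^3$. Hence $\tau$ is thin.

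Suppose that $s,t\in\sigma\cap\pi(Y)$ are nonadjacent, and take $x\in X$ of order $r$. The sets $\{r\},\{s\},\{t\}$ form a separated family of $Y\langle x\rangle$. By Lemma 2.4, this group has a nonabelian simple chief factor $F$ whose order is divisible by two of the three primes. It is a composition factor of $Y$, and $r\nmid|Y|$, so $st$ divides $|F|$.

Since $r$ and $s$ are nonadjacent, $x$ acts nontrivially on $F$. An automorphism of a nonabelian simple group whose prime order is coprime to the order of the group is a field automorphism of a group of Lie type. Therefore $s,t\in\tau$. ∎

*Proof of Theorem 3.* We first show that $|\pi(X/Y)|\gg l$. Otherwise, passing to a sequence of counterexamples, we may assume that $\pi(X/Y)$ is thin. By Lemma 5.1, the primes outside some thin set then form a clique in $GK(G)$. Some prime of $B$ lies in this clique and has only $o(l)$ non-neighbors, a contradiction.

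It follows that $\pi(X/Y)$ contains a non-neighbor of $r$. So $T=X/Y$ is nonabelian simple, and it is not sporadic. If $T=A_m$, apply (1) with $s\in\{2,3\}\setminus\{p\}$. This gives $m\ll l$, and then $\pi(T)$ is thin. If $T$ is of Lie type in characteristic $\ell\neq p$, then $|T|\leqslant|S|_\ell^3\leqslant c^l$, and again $\pi(T)$ is thin. Thus $T$ is of Lie type in characteristic $p$, and $\log|T|\gg l$.

By Lemma 2.5, $|S|_s$ divides $|\operatorname{Aut}T|$ for all $s\in\sigma\setminus\{p\}$. Since $|\operatorname{Out}T|\ll\log|S|$, the set $\pi(S)\setminus\pi(T)$ is thin.

Now let $j\geqslant e/2$ and $s\in R_j\cap\pi(S)$. In the notation of Section 3, the size of $s$ is at least $(n-1)/2$. So $s$ is nonadjacent in $GK(S)$ to all but a bounded number of the primes in $B$. It therefore has $\gg l$ non-neighbors in $GK(G)$, and one of them lies in $\pi(T)$. By Lemma 2.5, $|S|_s$ divides $|\operatorname{Aut}T|$. Lemma 2.1 now gives $a_j(T)=a_j(S)$ for all $j\geqslant e/2$, so case (a) or (b) of Lemma 2.2 holds.

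In case (b), comparing the $p$-parts of the orders leaves only the possibility that $S$ is $S_{2n}(q)$ or $O_{2n+1}(q)$ and $T=L_n(q^2)$. Choose an odd $m$ with $n/2<m\leqslant n-3$ and a prime $s\in R_{fm}$. The neighbors of $s$ in $GK(S)$ divide $(q^m-1)|S_{2(n-m)}(q)|$. In $GK(T)$, the prime $s$ is adjacent to every other prime divisor of $(q^{2m}-1)|L_{n-m}(q^2)|$. These include all its neighbors in $GK(S)$ and, in addition, the primes in $R_{2fm}$. Hence $\deg_Gs>\deg_Ss$, contrary to the hypothesis.

So $T\simeq S$ or $T\simeq S^*$. Since $|G|=|T|$, we conclude that $G\simeq T$. ∎
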